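\documentclass[onecolumn,pra]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Long Range Electron Transfer Reactions with Many Solvent Coordinates:\\ An Exact Solution and the Resulting Distance Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
\noindent We solve the Smoluchowski model of donor - bridge - acceptor electron transfer for parabolic free energy surfaces in any number of solvent coordinates. Neighbouring surfaces are coupled by Dirac delta functions on the hyperplanes where they cross. The solution is a series built from the Green's functions of the uncoupled surfaces. Under an explicit geometric condition we prove that it converges geometrically, uniformly in the bridge length, the electronic couplings and the Laplace variable. For periodic bridges the condition is also necessary, and we find all the possible distance laws. When it holds, the transfer time is linear in the number $N$ of bridge sites. When it fails and the minima lie on a circle, the solvent controlled transfer time grows only as $\ln N$, with a coefficient that we calculate exactly.
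\end{abstract}
\maketitle

Electron transfer through a molecular bridge is a basic step in photosynthesis, respiration and molecular electronics, and the motion of a polar solvent often limits its rate \cite{Marcus,Zusman,Sumi}. With one solvent coordinate and delta function couplings the problem can be solved in the Laplace domain \cite{Zusman,Sebastian}. Chakraborty \cite{Chakraborty} applied this approach to a donor, any number of bridge potentials and an acceptor. Later work treats several acceptors \cite{Multi} and narrow sinks \cite{Mudra}, again with one coordinate. This is a strong restriction once more than two states take part \cite{Marchi}. For equally spaced parabolas it makes the reorganization energy between sites $n$ steps apart grow as $n^2$, whereas in a dielectric this energy saturates. In general $N+2$ states need $N+1$ coordinates. Such models have been studied for three centres by approximate and numerical methods \cite{Najbar,Beratan}, and for more centres by Brownian simulation \cite{Feskov}. Closure approximations \cite{Wilemski,Gopich} and variational bounds \cite{Doi,Portman} are also known for diffusion influenced reactions. We know of no solution whose error is controlled for long bridges and strong coupling. In the following we give one (Result 1), and use it to find the rate constants and their dependence on distance (Results 2 and 3).

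We label the donor by $j=0$, the bridge sites by $j=1,\dots,N$ and the acceptor by $j=N+1$. Energy is measured in units of $k_BT$, and time in units of the longitudinal relaxation time of a Debye solvent. The surfaces are
\begin{equation}
V_j(x)=\tfrac12|x-c_j|^2+\epsilon_j,\qquad x\in\mathbb R^d ,
\end{equation}
so the reorganization energy between states $i$ and $j$ is $|c_i-c_j|^2/2$. The dimension $d$, the energies $\epsilon_j$ and the minima $c_j\ne c_{j-1}$ are arbitrary. The probability densities obey
\begin{equation}\label{model}
\frac{\partial P_j}{\partial t}=\nabla\cdot(\nabla P_j+P_j\nabla V_j)-k_rP_j+S_j(P_{j-1}-P_j)+S_{j+1}(P_{j+1}-P_j).
\end{equation}
Here $S_k=\kappa_k\delta(V_k-V_{k-1})$ for $1\le k\le N+1$, $S_0=S_{N+2}=0$, and $k_r\ge0$ is the radiative decay rate. The equations of Ref.~\cite{Chakraborty} contain only off-diagonal coupling terms. We use the gain and loss form \cite{Zusman}, in which the transfer conserves probability. The acceptor may be emptied at an additional rate $k_a$. For $k_a=\infty$ it is a trap, and all terms belonging to its surface are dropped.

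Let $\gamma_j$ be the standard Gaussian distribution centred at $c_j$, and put $w_j=e^{-\epsilon_j}$ and $m_j=w_j\gamma_j$. Let $\phi$ be the one dimensional standard Gaussian density. Write $c_k-c_{k-1}=\ell_kn_k$ with $|n_k|=1$. Surfaces $k-1$ and $k$ cross on the hyperplane $H_k$, on which
\begin{equation}
n_k\cdot(x-c_{k-1})=a_k\equiv\frac{\ell_k}{2}+\frac{\epsilon_k-\epsilon_{k-1}}{\ell_k},\qquad n_k\cdot(x-c_k)=b_k\equiv a_k-\ell_k .
\end{equation}
Conditioning either $\gamma_{k-1}$ or $\gamma_k$ on $H_k$ gives the same Gaussian probability distribution $\nu_k$, and
\begin{equation}
S_km_{k-1}=S_km_k=C_k\nu_k,\qquad C_k=\kappa_kw_{k-1}\phi(a_k)/\ell_k .
\end{equation}
The ratio $C_k/w_{k-1}$ is the Marcus rate of step $k$.

We write the Laplace transform of $P_j$ as $h_jm_j$, and for now take $P_j(x,0)=\delta_{j0}\gamma_0$. From here on $s\geq 0$ stands for the Laplace variable plus $k_r$. We put $s_j=s$ for $j\le N$ and $s_{N+1}=s+k_a$. Eq.~(\ref{model}) says that $h$ maximizes $2\int h_0\,d\gamma_0-{\cal E}(h)$, where
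\begin{equation}\label{energy}
{\cal E}(h)=\sum_jQ_j(h_j)+\sum_kC_k\int(h_{k-1}-h_k)^2d\nu_k,\qquad Q_j(F)=\int\left(|\nabla F|^2+s_jF^2\right)dm_j .
\end{equation}
For a source $\sigma$ on surface $j$ we write $\sigma(F)=\int F\,d\sigma$ and define
\begin{equation}\label{dual}
\|\sigma\|_j^2=\sup\Big\{\sigma(F)^2/Q_j(F):\ \textstyle\int F\,d\gamma_j=0\Big\}=\sigma(G_j\sigma).
\end{equation}
Here $G_j$ is the Green's function of the uncoupled surface, with its equilibrium pole removed. The corresponding scalar product is $\langle\cdot,\cdot\rangle_j$.

The net flux through $H_k$ is $\sigma_k=f_k\nu_k$, where $f_k=C_k(h_{k-1}-h_k)$, and its total is $J_k=\int f_k\,d\nu_k$. The net source on surface $j$ is $e_j=\sigma_j-\sigma_{j+1}$, with $\sigma_0=\sigma_{N+2}=0$. Let $p_j=\int h_j\,d\gamma_j$. Varying the mean of $h_j$ and the rest of $h_j$ separately gives
\begin{equation}\label{split}
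s_jw_jp_j=\delta_{j0}+J_j-J_{j+1},\qquad h_j=p_j+G_je_j .
\end{equation}
We regard $f=(f_k)$ as a vector in $\bigoplus_kL^2(\nu_k)$. Let $1_k$ be the unit vector equal to $1$ on $H_k$ and zero in the other components. Substituting Eq.~(\ref{split}) into the definition of $f_k$, we get
\begin{equation}\label{M}
{\sf M}f=\sum_k(p_{k-1}-p_k)1_k,\qquad \langle f,{\sf M}f\rangle=\sum_k\frac{\|f_k\|^2}{C_k}+\sum_j\|e_j\|_j^2 .
\end{equation}
Another initial density $P^0$ on the donor only adds the restriction of $G_0P^0$ to $H_1$ to the right side of the first equation, and adds $G_0P^0$ to $h_0$. So ${\sf M}^{-1}$ determines the whole Green's function. Reductions of this kind are standard for delta interactions \cite{Brasche}. For $d=1$ each $H_k$ is a point and ${\sf M}$ is a finite tridiagonal matrix, which is the setting of Ref.~\cite{Chakraborty}. For $d>1$ its entries are integral operators, and the problem is to invert it.

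We begin with a single crossing. Write ${\sf M}={\sf A}-{\sf B}$, where
\begin{equation}
\langle f,{\sf A}f\rangle=\sum_k\left[\frac{\|f_k\|^2}{C_k}+\|\sigma_k\|_{k-1}^2+\|\sigma_k\|_k^2\right],\qquad
\langle f,{\sf B}f\rangle=2\sum_{j=1}^N\langle\sigma_j,\sigma_{j+1}\rangle_j .
\end{equation}
Each block of ${\sf A}$ is a problem with two surfaces. Let $\phi_2(z,z';r)$ be the density of two standard Gaussian variables with correlation $r$. Relative to equilibrium, the propagator in one parabola is the Mehler kernel $W(z,z';e^{-t})$, where $W=\phi_2/[\phi(z)\phi(z')]$. Motion along $H_k$ separates from motion across it. Hence the Hermite polynomials of degree $n$ on $H_k$ are eigenfunctions of ${\sf A}$, with eigenvalue
\begin{align}
A_{k,n}&=\frac1{C_k}+\frac{g_n(a_k,s_{k-1})}{w_{k-1}}+\frac{g_n(b_k,s_k)}{w_k},\\
g_n(z,s)&=\int_0^\infty e^{-st}\left[e^{-nt}W(z,z;e^{-t})-\delta_{n0}\right]dt
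=\Gamma(s+n)e^{z^2/2}D_{-s-n}(z)D_{-s-n}(-z)-\frac{\delta_{n0}}{s}.
\end{align}
The $D_\nu$ are parabolic cylinder functions. Since $W(z,z;r)=(1-r^2)^{-1/2}e^{z^2r/(1+r)}$, we have $g_n\le g_0+1$, and $g(z)\equiv g_0(z,0)\ge g(0)=\ln2$. We put $Z_k=1/A_{k,0}$. Then $Z_k/w_{k-1}$ is Zusman's rate for step $k$ taken alone.

Now we consider two neighbouring crossings. The Hermite polynomials on $H_j$ and $H_{j+1}$ are generated by $f=e^{u\cdot(x-c_j)-|u|^2/2}$ with $u\perp n_j$, and by the similar function $f'$ with $u'\perp n_{j+1}$. Completing the square in the Gaussian propagator gives, with $r=e^{-t}$,
\begin{equation}
\langle f\nu_j,f'\nu_{j+1}\rangle_j=\frac1{w_j}\int_0^\infty e^{-st}\left[e^{ru\cdot u'}\frac{\phi_2(b_j-rn_j\cdot u',\,a_{j+1}-rn_{j+1}\cdot u;\,rn_j\cdot n_{j+1})}{\phi(b_j)\phi(a_{j+1})}-1\right]dt .
\end{equation}
So every matrix element of ${\sf B}$ is a single integral of elementary functions.

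For the whole bridge we expand in ${\sf B}$:
\begin{equation}\label{series}
{\sf M}^{-1}={\sf A}^{-1}+{\sf A}^{-1}{\sf B}{\sf A}^{-1}+{\sf A}^{-1}{\sf B}{\sf A}^{-1}{\sf B}{\sf A}^{-1}+\cdots .
\end{equation}
To control this series we need a geometric condition. Let $y_k(x)$ be the distance from $x$ to $H_k$, and let $Y_j=y_{j-1}+y_j+y_{j+1}$. We call the bridge \emph{nondegenerate} if, for each $j=2,\dots,N$, one of the following holds.

(a) The normals $n_{j-1},n_j,n_{j+1}$ are linearly independent. We then put $\xi_j=\sqrt{10/\mu_j}$, where $\mu_j$ is the smallest eigenvalue of their Gram matrix.

(b) The hyperplanes $H_{j-1},H_j,H_{j+1}$ have no common point. We then put $\xi_j=1/\min_xY_j$.

\noindent Thus we exclude only the case in which four consecutive surfaces meet in a set of codimension one or two. For $N\le1$ there is no condition and we put $\xi=0$. Otherwise $\xi=\max_j\xi_j$. Finally, let
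\begin{equation}
\eta=\max_{1\le j\le N}\frac{\ell_j}{1+|b_j|},\qquad \Lambda=8(7+2\xi+4\eta)^2,\qquad q=1-\frac1\Lambda .
\end{equation}
We have $\eta\le\max_j\ell_j$ for any energies, and $\eta\le2$ when the energies are equal.

\medskip\noindent{\bf Result 1.} \emph{For a nondegenerate bridge, for all couplings $\kappa_k$, all $s\ge0$ and all $k_a$,}
\begin{equation}\label{main}
(1-q){\sf A}\le{\sf M}\le(1+q){\sf A}.
\end{equation}
\emph{Hence the series (\ref{series}) converges geometrically with ratio $q$. This ratio depends on the bridge only through the local quantities $\xi$ and $\eta$.}
\medskip

To prove this we must show that fluxes through different crossings cannot nearly cancel. Fix $1\le j\le N$. Take a smooth function $F$ with bounded gradient and $\int F\,d\gamma_j=0$, normalized by $Q_j(F)=1$. Such functions suffice in Eq.~(\ref{dual}). In this proof $\|\cdot\|$ is the norm of $L^2(m_j)$. The Gaussian Poincar\'e inequality $\|F\|\le\|\nabla F\|$ gives $(1+s)\|F\|^2\le1$.

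Let $z$ be the projection of $x-c_j$ on a subspace of dimension $d'$. Integration by parts gives
\begin{equation}
\int\left|\nabla_z(F\sqrt{m_j})\right|^2dx=\int\left[|\nabla_zF|^2+\left(\frac{d'}2-\frac{|z|^2}4\right)F^2\right]dm_j .
\end{equation}
For $d'=1$ the left side is nonnegative, so $\|zF\|^2\le6$. For $d'=3$ we use Hardy's inequality, $\int\psi^2|z-z_*|^{-2}d^3z\le4\int|\nabla\psi|^2d^3z$, which holds for any point $z_*$. It gives $\|F/|z-z_*|\|^2\le10$. In case (a) we project on the span of the three normals and take $z_*$ to be the projection of the common intersection, so that $Y_j\ge\sqrt{\mu_j}\,|z-z_*|$. In case (b), $Y_j$ is bounded below. In both cases
\begin{equation}\label{hardy}
\|F/Y_j\|\le\xi .
\end{equation}

Now we define a function $v$ on surface $j$ and a function $v'$ on surface $j-1$:
\begin{equation}
v=\alpha F,\qquad v'=\beta e^{-\ell_jy_j}F,\qquad \alpha=\frac{y_{j-1}+y_j}{Y_j},\qquad\beta=\frac{y_{j-1}}{Y_j}.
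\end{equation}
For $j=1$ we take $\alpha=\beta=1$. By construction,
\begin{equation}\label{traces}
v=F\ \text{on }H_{j+1},\qquad v=v'\ \text{on }H_j,\qquad v'=0\ \text{on }H_{j-1}\quad(\text{the last if }j\ge2).
\end{equation}
The functions $\alpha$ and $\beta$ lie in $[0,1]$ and have gradients at most $2/Y_j$. They are discontinuous at most on a set of codimension three, which contributes neither to weak derivatives nor to integrals over the hyperplanes. Eq.~(\ref{hardy}) gives $Q_j(v)^{1/2}\le1+2\xi$. Since $|V_j-V_{j-1}|=\ell_jy_j$, we have $e^{-2\ell_jy_j}m_{j-1}\le e^{-\ell_jy_j}m_j$, and therefore
\begin{equation}
Q_{j-1}(v')^{1/2}\le1+2\xi+\|\ell_je^{-\ell_jy_j/2}F\| .
\end{equation}
With $z=n_j\cdot(x-c_j)$ we have $|b_j|\le|z|+y_j$. Hence
\begin{equation}
\ell_je^{-\ell_jy_j/2}\le\frac{\ell_j(1+|z|+y_j)}{1+|b_j|}e^{-\ell_jy_j/2}\le\eta(1+|z|)+1 .
\end{equation}
Using $\|zF\|\le\sqrt6$, we get $Q_{j-1}(v')^{1/2}\le2+2\xi+4\eta$.

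It remains to remove the means of $v$ and $v'$. Put $\zeta_i=\min(1,y_i,y_{i+1})$ for $i\geq1$, and $\zeta_0=\min(1,y_1)$. The function $\zeta_i$ vanishes on the crossings of surface $i$, and $Q_i(\zeta_i)\le(1+s)w_i$. For $u<1$ the set $\zeta_i\le u$ has Gaussian probability at most $4u/\sqrt{2\pi}$, so $\int\zeta_i\,d\gamma_i\ge\sqrt{2\pi}/8>1/4$. The mean of $v$ is at most $\|F\|/\sqrt{w_j}$ in magnitude, and that of $v'$ is at most $\|F\|/\sqrt{w_{j-1}}$. We subtract the multiples of $\zeta_j$ and $\zeta_{j-1}$ that make these means zero. This preserves Eq.~(\ref{traces}) and raises each $Q^{1/2}$ by at most $4$. So both $Q_j(v)^{1/2}$ and $Q_{j-1}(v')^{1/2}$ are now at most $\Lambda_0=6+2\xi+4\eta$.

For any fluxes, Eq.~(\ref{traces}) gives
\begin{equation}
\sigma_{j+1}(F)=-e_j(v)+\sigma_j(v')=-e_j(v)-e_{j-1}(v').
\end{equation}
Taking the supremum over $F$, and then using $\sigma_j=e_j+\sigma_{j+1}$, we find
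\begin{equation}
\max\left(\|\sigma_j\|_j,\|\sigma_{j+1}\|_j\right)\le(\Lambda_0+1)\left(\|e_j\|_j+\|e_{j-1}\|_{j-1}\right).
\end{equation}
On the two end surfaces $e_0=-\sigma_1$ and $e_{N+1}=\sigma_{N+1}$. Squaring and summing over $j$ gives ${\sf A}\le8(\Lambda_0+1)^2{\sf M}=\Lambda{\sf M}$, which is the lower bound in Eq.~(\ref{main}). The map $f_k\to(-1)^kf_k$ preserves ${\sf A}$ and reverses the sign of ${\sf B}$, so the upper bound follows from the lower one. Thus ${\sf T}={\sf A}^{-1/2}{\sf B}{\sf A}^{-1/2}$ has norm at most $q$, and Result 1 is proved.

For any geometry, Eq.~(\ref{M}) also gives Eq.~(\ref{main}) with $\Lambda$ replaced by $\sup_{k,n}C_kA_{k,n}$. So the series converges for every bridge with finite couplings. This elementary bound is the better one at weak coupling, but it is lost in the solvent controlled limit $\kappa_k\to\infty$, where Result 1 still holds.

We now calculate the survival probability on the donor. By Eq.~(\ref{M}), $J=K\Delta p$, where $(\Delta p)_k=p_{k-1}-p_k$ and
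\begin{equation}\label{K}
K_{kl}(s)=\langle1_k,{\sf M}^{-1}1_l\rangle=\sqrt{Z_kZ_l}\sum_{n=0}^\infty\langle1_k,{\sf T}^n1_l\rangle .
\end{equation}
Eq.~(\ref{split}) becomes an exact master equation with memory, and the Laplace transform of the survival probability is
\begin{equation}\label{Pd}
{\cal P}_d=w_0\left[\left({\rm diag}(s_jw_j)+\Delta^TK\Delta\right)^{-1}\right]_{00}.
\end{equation}
The term $n=0$ of Eq.~(\ref{K}) is the matrix $Z={\rm diag}(Z_k)$, which describes hopping with Zusman's rates. The other terms connect different steps, an effect found within the closure approximation by Gopich and Szabo \cite{Gopich}. Result 1 gives
\begin{equation}\label{Kb}
\tfrac12Z\le K\le\Lambda Z,\qquad|K_{kl}|\le\Lambda q^{|k-l|}\sqrt{Z_kZ_l}.
\end{equation}
The first relation is between quadratic forms. The second holds because ${\sf T}$ connects only neighbouring crossings, as in the usual argument for band matrices \cite{Demko}. If Eq.~(\ref{K}) is cut off after order $n$, the error in $K$ lies between $-\delta K$ and $\delta K$, where $\delta=2\Lambda q^{n+1}$. For $\delta<1$ the computed survival transform then lies between ${\cal P}_d/(1+\delta)$ and ${\cal P}_d/(1-\delta)$. The order needed for a given relative accuracy is therefore independent of $N$, of the couplings and of $s$.

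For the rate constants we take $s=k_r=0$ and let the acceptor be a trap. The average rate constant is defined by $k_I^{-1}={\cal P}_d$, and we write $k_I^{-1}=w_0R$. Now every $J_k$ equals one, so $R=\sum_{k,l}(K^{-1})_{kl}$. Equivalently, $R$ obeys the Thomson and Dirichlet principles
\begin{equation}\label{var}
R=\min\Big\{\langle f,{\sf M}f\rangle:\ \textstyle\int f_k\,d\nu_k=1\text{ for all }k\Big\}=\displaystyle\max_h\Big\{2\int h_0\,d\gamma_0-{\cal E}(h)\Big\}.
\end{equation}
The hopping model gives the series law $R_Z=\sum_k1/Z_k$. The trial flux ${\bf 1}=\sum_k1_k$ is the closure approximation \cite{Wilemski,Doi}, and gives
\begin{equation}\label{R1}
R_1=R_Z-2\sum_{j=1}^N\frac{\chi_j}{w_j},\qquad\chi_j=\int_0^\infty\left[W(b_j,a_{j+1};\,n_j\cdot n_{j+1}\,e^{-t})-1\right]dt .
\end{equation}
To find its error put $f={\bf 1}+f^\perp$, where every component of $f^\perp$ has mean zero. Then $R_1-R$ is the maximum of $2\langle f^\perp,{\sf B}{\bf 1}\rangle-\langle f^\perp,{\sf M}f^\perp\rangle$. With Eq.~(\ref{main}) we obtain
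\begin{equation}\label{Rb}
\frac{R_Z}\Lambda\le R\le R_1\le2R_Z,\qquad\frac\Upsilon2\le R_1-R\le\Lambda\Upsilon,\qquad\Upsilon=\sup_{f^\perp}\frac{\langle f^\perp,{\sf B}{\bf 1}\rangle^2}{\langle f^\perp,{\sf A}f^\perp\rangle}.
\end{equation}
If the minima are collinear, ${\sf B}{\bf 1}$ is constant on each crossing. Then $R=R_1$ exactly, whether or not the bridge is degenerate.

The long time rate constant $k_L$ is the minimum of ${\cal E}(h)/\sum_j\int h_j^2dm_j$. Its hopping value $k_Z$ is the minimum of $(\Delta p)^TZ\Delta p/\sum_jw_jp_j^2$, with $p_{N+1}=0$. At fixed means $p_j$, the minimizer of ${\cal E}$ obeys Eq.~(\ref{M}), so the minimum is $(\Delta p)^TK\Delta p$. By the Poincar\'e inequality, $\sum_j\int h_j^2dm_j$ lies between $\sum_jw_jp_j^2$ and $\sum_jw_jp_j^2+{\cal E}(h)$. Hence $k_L\le\Lambda k_Z$ and $k_L^{-1}\le1+2k_Z^{-1}$. The trial vector $p_0=\dots=p_N=1$ shows that $k_Z\le Z_{N+1}/w_N\le1/\ln2$. Therefore
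\begin{equation}
\tfrac14k_Z\le k_L\le\Lambda k_Z .
\end{equation}

In the following we apply these results to periodic bridges. All $\epsilon_j$ are zero, all couplings equal $\kappa$, and the reorganization energy between sites $n$ steps apart is $\lambda_n$. Then $k_I^{-1}=R$, $a_k=-b_k=a=\sqrt{\lambda_1/2}$, all $C_k$ have the same value $C$, and
\begin{equation}
R_Z=(N+1)/C+(2N+1)g(a).
\end{equation}
The angles between the normals are given by
\begin{equation}
n_k\cdot n_{k+1}=\cos\omega=\frac{\lambda_2-2\lambda_1}{2\lambda_1},\qquad n_k\cdot n_{k+2}=\cos\omega'=\frac{\lambda_3-2\lambda_2+\lambda_1}{2\lambda_1}.
\end{equation}
The Gram determinant of three consecutive normals is $(1-\cos\omega')(\cos\omega'-\cos2\omega)$. If it is positive, we are in case (a). If $\omega'=0$ and $\omega<\pi$, then $H_{j-1}$ and $H_{j+1}$ are parallel at distance $2a(1+\cos\omega)$, and we are in case (b). This includes the equally spaced parabolas of Ref.~\cite{Chakraborty}, for which $\omega=0$. Only two possibilities remain. In an \emph{alternating} bridge $\omega=\pi$. In a \emph{circular} bridge $0<\omega<\pi$ and $\cos\omega'=\cos2\omega$. In that case $n_{j-1}+n_{j+1}=2n_j\cos\omega$, so the minima lie on a circle.

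Two neighbouring surfaces first cross at the energy $E_2=\lambda_1/4$. Three consecutive surfaces first meet at $E_3=\lambda_1^2/(4\lambda_1-\lambda_2)$. We put $\rho=-\cos\omega$, so that $E_3=a^2/(1+\rho)$.

\medskip\noindent{\bf Result 2.} \emph{If a periodic bridge is neither alternating nor circular, then $R_Z/\Lambda\le k_I^{-1}\le2R_Z$, with $\Lambda$ independent of $N$ and $\kappa$. Suppose also that $\lambda_2<2\lambda_1$, and fix $\lambda_2/\lambda_1$ and $\lambda_3/\lambda_1$. Then there are positive constants $c$ and $c'$ such that, for all large $\lambda_1$ and for every $N$ and $\kappa$,}
\begin{equation}\label{corr}
c\,\frac{e^{-(E_3-E_2)}}{\sqrt{\lambda_1}}\le\frac{R_Z-k_I^{-1}}{Ng(a)}\le c'\,\frac{e^{-(E_3-E_2)}}{\sqrt{\lambda_1}} .
\end{equation}

The first statement is Eq.~(\ref{Rb}). For the second we have $0<\rho<1$, and $\Lambda$ stays bounded as $a\to\infty$. Laplace's method gives
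\begin{equation}\label{chi}
\chi_j=\chi=\int_0^\rho[W(a,a;r)-1]\frac{dr}r\simeq\frac{(1+\rho)^2}{\rho\sqrt{1-\rho^2}}\,\frac{e^{a^2\rho/(1+\rho)}}{a^2},\qquad g(a)\simeq\frac{\sqrt{2\pi}\,e^{a^2/2}}a .
\end{equation}
Thus $\chi/g(a)$ has the order shown in Eq.~(\ref{corr}). Since $2N\chi\le R_Z-R\le2N\chi+\Lambda\Upsilon$, we only need to show that $\Upsilon=O(N\chi)$.

On surface $j$ put $z=n_{j+1}\cdot(x-c_j)$ and $z'=-n_j\cdot(x-c_j)$. These Gaussian variables have correlation $\rho$. The function $G_j\nu_{j+1}=U(z)$ obeys $\phi(z)U'(z)=\int_{-\infty}^z\phi-\Theta(z-a)$, where $\Theta$ is the unit step. Up to a constant, it agrees on $H_j$ with
\begin{equation}
X=[U(z)-U(0)]\max(0,1-a|z'-a|).
\end{equation}
The quantity $\langle f^\perp,{\sf B}{\bf 1}\rangle$ is a sum of the $N$ terms $\sigma_j(G_j\nu_{j+1})$ and the $N$ mirror terms $\sigma_{j+1}(G_j\nu_j)$. Here the $\sigma_j$ have total flux zero, so $|\sigma_j(G_j\nu_{j+1})|=|\sigma_j(X)|\le\|\sigma_j\|_j\|\nabla X\|$. The Schwarz inequality gives $\Upsilon\le2N\|\nabla X\|^2$.

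Let $\hat z$ be the point of $[0,a]$ nearest to $z$. We have $|U'|\le\sqrt{2\pi}e^{z^2/2}$ on $[0,a]$, and $|U'|\le\sqrt{\pi/2}$ elsewhere. It follows that $|\nabla X|\le{\rm const}\,(1+|z-a|)^2e^{\hat z^2/2}$ on the strip $|z'-a|\le1/a$, outside which $X$ vanishes. At $z'=a$, the logarithm of $e^{\hat z^2}\phi_2(z,z';\rho)$ has slope at least $a\min(\rho,1)$ for $z<a$, and at most $-a/(1+\rho)$ for $z>a$. At $z=a$ it equals $a^2\rho/(1+\rho)+O(1)$. Moving $z'$ across the strip changes it by $O(1+|z-a|/a)$. So for large $a$ the integrals over $z$ and $z'$ each supply a factor $O(1/a)$, and $\|\nabla X\|^2=O(a^{-2}e^{a^2\rho/(1+\rho)})=O(\chi)$. This proves Result 2.

As an example, the Marcus formula \cite{Marcus} for a row of touching spheres gives $\lambda_n=\lambda_1(2-1/n)$. Then $\cos\omega=-1/4$ and $\cos\omega'=-1/6$, so the bridge is nondegenerate. The triple crossings speed up the transfer, with the exponent $E_3-E_2=3\lambda_1/20$.

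We turn to the two degenerate bridges. The alternating one is collinear with $\chi=g(a)$, so $k_I^{-1}=(N+1)/C+g(a)$ exactly. Its solvent controlled transfer time does not depend on $N$. For the circular one we may write $c_j=\sqrt{2E_3}\,(\cos j\omega,\sin j\omega)$. This is an idealized helical bridge, in which the polarization turns by $\omega$ from each site to the next. Any further solvent coordinates separate out.

\medskip\noindent{\bf Result 3.} \emph{For a circular bridge put $\Omega=\sqrt{\omega(\pi-\omega)}$ and $L=\Omega^{-1}\ln\kappa$. For $N\ge1$ and $L\ge1$,}
\begin{equation}\label{log}
k_I^{-1}=\Omega e^{E_3}\left[\frac2\pi\ln\min(N,L)+\frac NL\right]+O\left(1+\frac N{L^2}\right),
\end{equation}
\emph{where the constant in the error depends only on $\omega$ and $E_3$.}
\medskip

We prove this by using both principles in Eq.~(\ref{var}). Take polar coordinates $(r,\theta)$, and put $\tau=\Omega^{-1}\ln(1/r)$ and $N_*=\min(N,L)$. The crossing $H_k$ is the line through the origin at angle $\theta_k=(k-\frac12)\omega$. The lines $H_j$ and $H_{j+1}$ cut the plane into two wedges of angle $\omega$ and two of angle $\pi-\omega$. For $r\le1$,
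\begin{equation}\label{polar}
\gamma_j=\frac{e^{-E_3}}{2\pi}\left[1+O(e^{-\Omega\tau})\right],\qquad|\nabla h|^2d^2x=\left[\Omega(\partial_\theta h)^2+\Omega^{-1}(\partial_\tau h)^2\right]d\theta\,d\tau .
\end{equation}

For the lower bound, define on the rectangle $0\le u\le N$, $0\le\tau\le L$ the function
\begin{equation}
F(u,\tau)=\frac2\pi\max\left(0,\ln\frac{N_*}{\sqrt{(u+1)^2+\tau^2}}\right)+\frac{N-u}L ,
\end{equation}
and write $F_j(\tau)=F(j,\tau)$. Then $F_N=0$, and $F(0,0)$ is the square bracket in Eq.~(\ref{log}). For $0\le\tau\le L$ we put $h_0=F_0$. For $1\le j\le N$ we let $h_j$ be linear in $\theta$ in each wedge, equal to $F_{j-1}$ on $H_j$ and to $F_j$ on $H_{j+1}$. For $r>1$ we continue $h_j$ independently of $r$. For $r<1/\kappa$ we let it go linearly in $r$ to the value $F_j(L)$ at the origin.

The jumps across the crossings vanish except for $r<1/\kappa$. These jumps, and the gradients in the regions $r<1/\kappa$ and $r>1$, contribute $O((F_j-F_{j-1})^2)$ to ${\cal E}$ for each $j$, evaluated at $\tau=L$ and $\tau=0$. For every $\tau$ we have $\int_0^N|\nabla F|^2du=O(1+N/L^2)$, so the total of these terms has this order too.

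In the remaining annulus we use $2/\omega+2/(\pi-\omega)=2\pi/\Omega^2$ for the angular derivative, and convexity for the radial one. Surface $j$ then contributes at most
\begin{equation}
\frac1{\Omega e^{E_3}}\int_0^L\left[(F_j-F_{j-1})^2+\tfrac12\left(F_{j-1}'^2+F_j'^2\right)\right]\left[1+O(e^{-\Omega\tau})\right]d\tau ,
\end{equation}
and the donor contributes $O(1)$. By the Schwarz inequality, and because $|\partial_\tau F|$ decreases with $u$, the sum over $j$ is at most the integral over $u$ plus $O(1)$. In $\iint|\nabla F|^2$ the logarithmic part gives at most $(2/\pi)\ln N_*$, the linear part gives $N/L$, and the cross term is $O(N_*/L)=O(1)$. Hence
\begin{equation}
\Omega e^{E_3}{\cal E}(h)\le F(0,0)+O(1+N/L^2),\qquad\int h_0\,d\gamma_0=F(0,0)+O(1).
\end{equation}
The trial function $\Omega e^{E_3}h$ gives the lower bound in Eq.~(\ref{log}).

For the upper bound, define
\begin{equation}
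\Psi(u,\tau)=\frac{\arctan(\tau/u)}{\arctan(L/u)},\qquad\Psi_k(\tau)=\Psi(k,\tau),\qquad0\le\tau\le L .
\end{equation}
Let $\sigma_k$ place the flux $\frac12\Psi_k'\,d\tau$ on each of the two rays of $H_k$, so that its total is one. Let $\varsigma(\theta)$ have period $\pi$ and equal $\frac12-\theta/\pi$ on $(0,\pi)$. The source $e_j$ is the divergence, in the variables $(\tau,\theta)$, of the current
\begin{equation}\label{current}
i_\tau=\frac{\Psi_j-\Psi_{j+1}}{2\pi},\qquad i_\theta=\tfrac12\left[\Psi_j'\,\varsigma(\theta-\theta_j)-\Psi_{j+1}'\,\varsigma(\theta-\theta_{j+1})\right].
\end{equation}
The component $i_\tau$ vanishes at $\tau=0$ and $\tau=L$. Integration by parts and the Schwarz inequality give $\|e_j\|_j^2\le\iint\gamma_j^{-1}(\Omega i_\tau^2+\Omega^{-1}i_\theta^2)\,d\theta\,d\tau$. Over a full turn, $\varsigma^2$ integrates to $\pi/6$ and $[\varsigma(\theta)-\varsigma(\theta-\omega)]^2$ integrates to $2\Omega^2/\pi$. Therefore
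\begin{equation}\label{diss}
\|e_j\|_j^2\le\Omega e^{E_3}\int_0^L\left[(\Psi_j-\Psi_{j+1})^2+\Psi_j'\Psi_{j+1}'+\frac{\pi^2}{12\Omega^2}(\Psi_j'-\Psi_{j+1}')^2\right]\left[1+O(e^{-\Omega\tau})\right]d\tau .
\end{equation}
Direct differentiation gives $|\partial_u\ln\partial_\tau\Psi|\le2/u$. So the first bracket is at most $\int_j^{j+1}|\nabla\Psi|^2[1+O(1/u)]\,du$. We use $\arctan(L/u)=\pi/2+O(u/L)$ for $u\le L$, and expand both arctangents for $u\ge L$. This gives $|\nabla\Psi|=O(1/u+1/L)$ and
\begin{equation}
\int_0^L|\nabla\Psi|^2d\tau=\begin{cases}2/(\pi u)+O\left(L^{-1}\ln(2L/u)\right),&1\le u\le L,\\ 1/L+O(L/u^2),&u\ge L.\end{cases}
\end{equation}
The integral of this over $1\le u\le N+1$ is $(2/\pi)\ln N_*+N/L+O(1)$. The factor $O(1/u)$ adds $O(1+L^{-1}\ln N)$, which is $O(1+N/L^2)$.

The pointwise bound on $\nabla\Psi$ shows that the factors $O(e^{-\Omega\tau})$ in Eq.~(\ref{diss}) add $O(1+N/L^2)$ in total. The same holds for the crossing terms, since
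\begin{equation}
\frac{\|f_k\|^2}{C}=O\left(\int_0^L\Psi_k'^2\,e^{-\Omega(L-\tau)}d\tau\right).
\end{equation}
On the donor we use Eq.~(\ref{current}) with $\Psi_0=1$. Its divergence is $e_0$ plus the uniform distribution on the unit circle, which has finite norm. Since $1-\Psi_1$ and $\Psi_1'$ are $O(1/(1+\tau))$, we get $\|e_0\|_0^2=O(1)$. Adding these terms gives the upper bound in Eq.~(\ref{log}), and Result 3 is proved.

In the solvent controlled limit $\kappa\to\infty$, the transfer time of a periodic bridge therefore follows one of exactly three laws:
\begin{equation}
k_I^{-1}\ \begin{cases}\text{is of order }N,&\text{nondegenerate bridge},\\ =\dfrac2\pi\sqrt{\omega(\pi-\omega)}\;e^{E_3}\ln N+O(1),&\text{circular bridge},\\ =g(a),&\text{alternating bridge}.\end{cases}
\end{equation}
In the last two cases $R/R_Z\to0$ as $N\to\infty$, so Eq.~(\ref{main}) cannot hold with any fixed $q<1$. For periodic bridges our geometric condition is thus necessary as well as sufficient. For a very long circular bridge at finite coupling, Eq.~(\ref{log}) gives a rate proportional to $\ln\kappa/N$, so the usual plateau in the coupling is absent. The picture behind this is that the solvent coordinate winds about the point where all the surfaces meet, and crosses many of the lines $H_k$ in a short time. It resembles Spitzer's Cauchy law for the winding of planar Brownian motion \cite{Spitzer}, although the proof does not use that law.

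Our constant $\Lambda$ is large, several thousand for the row of spheres, and we have not tried to optimize it. Result 1 extends to a solvent with several relaxation times. If the diffusion matrix lies between the identity and $\varrho$ times the identity, every $Q_j$ changes by a factor between $1$ and $\varrho$. Eq.~(\ref{main}) then holds with $\varrho\Lambda$ in place of $\Lambda$, although ${\sf A}$ need no longer be diagonal in Hermite polynomials. Couplings of finite width and coherent superexchange between distant sites are not covered by the present treatment.

\end{document}
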